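\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\kk}{{\mathfrak k}}
\newcommand{\ttt}{{\mathfrak t}}
\newcommand{\sss}{{\mathfrak s}}
\newcommand{\gggg}{{\mathfrak g}}
\newcommand{\vmod}{v_{\mathrm{mod}}}

\begin{document}

\title[Convexity on Poisson manifolds]{Convexity for Hamiltonian actions on Poisson manifolds with arbitrary degeneracy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hamiltonian torus actions on $b$-symplectic manifolds are known to have convex moment images. We show that no hypothesis on the degeneracy locus is needed, and that the torus can be replaced by any compact connected Lie group. On every open symplectic leaf of a compact Poisson manifold, an equivariant moment map has connected fibers and its image meets the Weyl chamber in a closed convex polyhedron. The moment map need not be proper, nor extend beyond the leaf. The same conclusion holds for almost every coadjoint orbit of a real linear algebraic group. The role of the modular weights is taken over by the modular vector field.
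\end{abstract}

\maketitle

\section{Introduction}

The moment map of a compact Hamiltonian manifold has connected fibers, and its image meets the Weyl chamber in a convex polytope \cite{atiyah,gs,kirwan}. On noncompact manifolds both statements can fail badly \cite[\S3]{knop}. They are known to survive when the moment map is proper, possibly as a map to a convex open set \cite{hnp,lmtw,sjamaar,weinstein2}, for cotangent bundles, and in the presence of a suitable complex structure \cite{hh,knop}.

The leaves of a compact Poisson manifold are in general noncompact, and their moment maps are in general not proper. Guillemin, Miranda, Pires and Scott proved convexity for torus actions on $b$-symplectic manifolds whose exceptional hypersurface has compact leaves \cite{btoric,bconvex}, and proposed to look next at hypersurfaces with self-intersections \cite[\S6.1]{bconvex}. Convexity is also known for torus actions on $b^m$-symplectic manifolds \cite{gmw}, and for toric actions when the degeneracy locus has normal crossings \cite{glpr}. Nonabelian actions in the normal crossing case are studied in \cite{llss} with a view to quantization. All of these works rest on a local model for the degeneration of the Poisson structure.

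In this paper we do without local models. Let a compact connected Lie group act by Poisson diffeomorphisms on a compact Poisson manifold $(M,\Pi)$. We prove that \emph{on every open symplectic leaf, every equivariant moment map has connected fibers, and its image meets the Weyl chamber in a closed convex polyhedron with finitely many faces and rational normals} (Theorem~\ref{thm:main}). The degeneracy locus is arbitrary, and nothing is assumed about the behavior of the moment map near it. The theorem also covers a class of leaves of positive codimension, which includes almost every coadjoint orbit of a real linear algebraic group (Corollary~\ref{cor:generic}). When the open leaves are dense and the moment map is smooth on all of $M$, they all have the same moment polytope as $M$ itself (Theorem~\ref{thm:smooth}).

The proof is Morse-theoretic, like that of \cite{atiyah}. The difficulty is that a gradient trajectory could run into the degeneracy locus while the moment map changes by only a finite amount. We exclude this with the function $h=-\log|\Pi^n|$, where $\dim M=2n$. It is proper on the leaf, and its Hamiltonian vector field is the modular vector field of \cite{weinstein1}, which is smooth on all of $M$ and invariant under the group. We show that these two properties force $h$ to change along trajectories by at most a constant times the change in the moment map. (For a different link between modular vector fields and leafwise moment maps, on flag manifolds, see \cite[\S5.7]{lu}.)

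Examples of open leaves include the components of the symplectic locus of a $b$-, $b^m$- or $c$-symplectic manifold, with or without compact leaves in the degeneracy locus. They also include the complement of the degeneracy divisor of a compact, generically symplectic holomorphic Poisson manifold, however singular that divisor is, and the big cell of the Bruhat--Poisson structure on a flag manifold. In the smooth category the degeneracy locus can be much wilder: on a closed oriented surface it can be any closed set.

Section~\ref{sec:prelim} collects definitions and the results that we quote. Section~\ref{sec:escape} contains the estimate on trajectories, and Section~\ref{sec:barrier} turns it into a convexity criterion. We apply the criterion to leaves in Section~\ref{sec:open} and to smooth moment maps in Section~\ref{sec:smooth}. In Section~\ref{sec:dichotomy} we find the general form of the dichotomy between zero and nonzero modular weights, and Section~\ref{sec:final} discusses reduction and the leaves that our method does not reach.

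\section{Preliminaries}\label{sec:prelim}

Throughout, $K$ is a compact connected Lie group with maximal torus $T$. We fix an invariant inner product on $\kk$ and regard $\ttt^*$ as a subspace of $\kk^*$. Let $\ttt^*_+$ be a closed Weyl chamber and $\Omega$ its interior; if $K=T$, both equal $\ttt^*$. The map $q:\kk^*\to\ttt^*_+$ that sends each point to the representative of its orbit is $1$-Lipschitz.

On a Poisson manifold $(N,\Pi)$ we write $X_u$ for the Hamiltonian vector field of $u$, so that $X_u(v)=-X_v(u)$. An \textbf{open leaf} is a connected component of the set where $\Pi$ is nondegenerate, and $N$ is \textbf{generically symplectic} if this set is dense. An action of $K$ preserving $\Pi$ is \textbf{Hamiltonian} if there is a smooth equivariant map $\mu:N\to\kk^*$ such that $A^\#=X_{\mu^A}$ for all $A\in\kk$. Here $A^\#$ is the fundamental vector field and $\mu^A=\langle A,\mu\rangle$. We put
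\[
\Psi=q\circ\mu,\qquad \Delta(N)=\Psi(N)=\mu(N)\cap\ttt^*_+ .
\]

\begin{definition}[\cite{knop}]
$N$ is \textbf{convex} if $\Psi^{-1}(S)$ is connected for every closed segment $S$, possibly a point, with endpoints in $\Delta(N)$.
\end{definition}

If $N$ is convex, then $\Delta(N)$ is convex. The fibers of $\mu$ are also connected, because $\Psi^{-1}(\xi)=K\times_{K_\xi}\mu^{-1}(\xi)$ and $K_\xi$ is connected. In the symplectic case more is true.

\begin{theorem}[{\cite[Theorem 6.5]{sjamaar}, \cite[Theorems 2.2, 2.3, 2.7]{knop}}]\label{thm:knop}
Let $N$ be symplectic and convex. Then $\Psi:N\to\Delta(N)$ is open. For each $x\in N$ there is a rational polyhedral cone $C_x$ with vertex $\Psi(x)$ that contains $\Delta(N)$ and coincides with it near $\Psi(x)$.
\end{theorem}

The cone $C_x$ is read off from the local normal form at $x$ (see the proof of \cite[Theorem 5.1]{knop}). Thus, if $\mu(x)=\xi\in\ttt^*_+$, then $C_x-\xi$ depends only on the group $K_\xi$ and on the $K_\xi$-conjugacy class of the pair formed by $K_x$ and the symplectic slice representation at $x$.

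We will use the \textbf{cross-section} $Y=\mu^{-1}(\Omega)$. By equivariance it is a submanifold, and $\mu^{-1}(K\Omega)=K\times_TY$. Its conormal bundle is spanned by the $d\mu^A$ with $A\perp\ttt$, and $\Pi$ is nondegenerate on this bundle. Hence $Y$ inherits a Poisson structure, which is nondegenerate exactly where $\Pi$ is. If $X_u$ is tangent to $Y$, it restricts to the Hamiltonian vector field of $u|_Y$. This applies to $u=\mu^A$ with $A\in\ttt$, and to every $K$-invariant $u$.

Given a positive density on a Poisson manifold, the map $u\mapsto\operatorname{div}X_u$ is a derivation. It is called the \textbf{modular vector field} $\vmod$ \cite{weinstein1}. If $K$ preserves $\Pi$ and the density, it preserves $\vmod$.

\begin{definition}
A $T$-invariant vector field $X$ on a $T$-manifold $N$ is \textbf{tame} if there are an equivariant embedding $j$ of $N$ in a finite-dimensional unitary representation $E$ of $T$, and an equivariant Lipschitz map $\hat X:E\to E$, such that $dj(X)=\hat X\circ j$.
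\end{definition}

\begin{remark}\label{rmk:tame}
A smooth invariant vector field on a compact $T$-manifold is tame. Indeed, we can embed the manifold in a representation \cite{mostow}, extend the vector field with compact support, and average. The restriction of a tame vector field to an invariant submanifold to which it is tangent is again tame.
\end{remark}

\begin{definition}
Let $N$ be a connected Poisson manifold with a Hamiltonian $K$-action. A \textbf{barrier} is a smooth $K$-invariant function $h:N\to[0,\infty)$ such that $(\mu,h):N\to\kk^*\times\RR$ is proper and one of the following holds:
\begin{itemize}
\item[(S)] $N$ is symplectic and $X_h$ is tame;
\item[(G)] $N$ is generically symplectic and $h=0$.
\end{itemize}
\end{definition}

\section{Why gradient trajectories cannot escape}\label{sec:escape}

The first lemma says that a tame vector field has bounded angular velocity along the orbits, even where the orbits collapse. It is a relative of the boundedness of weighted least squares solutions \cite{stewart}.

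\begin{lemma}\label{lem:projection}
Let a torus act on $E=\CC^d$ with weights $\alpha_1,\dots,\alpha_d$, let $\sss$ be a linear subspace of its Lie algebra, and let $\hat X:E\to E$ be equivariant with Lipschitz constant $\Lambda$. There is a constant $C$, depending only on the weights, $\sss$ and $\Lambda$, such that for every $z\in E$ the orthogonal projection of $\hat X(z)$ to $\sss\cdot z$ equals $B\cdot z$ for some $B\in\sss$ with $|B|\le C$.
\end{lemma}

\begin{proof}
Fix $z$ and number the coordinates so that $|z_1|\ge\dots\ge|z_d|$. Let $j_1<\dots<j_r$ be the indices $j$ such that $z_j\neq0$ and $\alpha_j|_\sss$ is not in the span of the preceding $\alpha_i|_\sss$. Put $t_k=|z_{j_k}|>0$, and choose $B_1,\dots,B_r\in\sss$ with $\alpha_{j_l}(B_k)=\delta_{kl}$. Only finitely many lists of weights can occur, so the $B_k$ may be taken from a fixed finite set. The vectors $B_kz$ span $\sss\cdot z$.

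Let $p_k$ be the projection to the coordinates $z_j$ with $\alpha_j(B_k)\ne0$. If $|z_j|>t_k$, then $\alpha_j|_\sss$ is a combination of $\alpha_{j_1}|_\sss,\dots,\alpha_{j_{k-1}}|_\sss$, and so it vanishes on $B_k$. Hence $|p_kz|\le\sqrt d\,t_k$. The point $z-p_kz$ is fixed by $\exp(\RR B_k)$, and therefore so is its image under $\hat X$. Thus $p_k\hat X(z-p_kz)=0$, and $|p_k\hat X(z)|\le\Lambda\sqrt d\,t_k$.

Using the real inner product of $E$, define
\begin{align*}
b_k&=\langle B_kz,\hat X(z)\rangle=\langle B_kp_kz,p_k\hat X(z)\rangle,\\
G_{kl}&=\langle B_kz,B_lz\rangle=\langle B_kp_kz,B_lp_kz\rangle .
\end{align*}
Both are bounded by a constant times $t_k^2$. The projection we want is $\sum y_kB_kz$, where $Gy=b$. Let $D$ be the diagonal matrix with entries $t_k^2$. Then $D^{-1}G$ and $D^{-1}b$ have bounded entries. Since
\[
G_{kl}=\sum_j|z_j|^2\alpha_j(B_k)\alpha_j(B_l),
\]
we have $G\ge D$ as quadratic forms, so $\det(D^{-1}G)\ge1$. By Cramer's rule, $y$ is bounded.
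\end{proof}

The next lemma is due to Atiyah \cite{atiyah} in the symplectic case. Analogues for $b$-symplectic and generalized complex manifolds appear in \cite[\S4]{bconvex} and \cite{nitta}.

\begin{lemma}\label{lem:bott}
Let $\mu$ be the moment map of a Hamiltonian torus action on a generically symplectic Poisson manifold $W$. Let $\nu=(\mu^{a_1},\dots,\mu^{a_s})$, and let $c$ be a regular value of $\nu$. Then the restriction of any component $\mu^a$ to $\nu^{-1}(c)$ is Morse--Bott with even indices.
\end{lemma}

\begin{proof}
Let $x$ be a critical point of the restriction. Subtracting a combination of the $a_j$ from $a$ changes the restriction by a constant, so we may assume that $d\mu^a_x=0$. Then $x$ is fixed by the closure $H$ of $\exp(\RR a)$. Let $F$ be the component of the fixed set of $H$ through $x$, and split $T_xW=T_xF\oplus V$ invariantly.

The linearization of $a^\#$ at $x$ is the composition of $\Pi_x$ with the Hessian of $\mu^a$. Both factors respect the splitting, and the composition is invertible on $V$. So the Hessian is nondegenerate on $V$, and $\Pi_x$ is nondegenerate on $V^*$. The index of the Hessian on $V$ is even, because it is the dimension of a representation of the torus $H$ without fixed vectors.

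We claim that $d\mu^a$ vanishes along $F$ near $x$. Choose functions $u_1,\dots,u_e$ whose differentials at $x$ form a basis of $V^*$. Their Hamiltonian vector fields span $V$. Hence the map $F\times\RR^e\to W$ that applies the time-one flow of $\sum t_iX_{u_i}$ to a point of $F$ is a local diffeomorphism at $(x,0)$. Hamiltonian flows preserve the rank of $\Pi$, so $\Pi$ is nondegenerate at a dense set of points of $F$ near $x$. At these points $a^\#=0$ implies $d\mu^a=0$, and the claim follows by continuity.

Finally, $d\nu_x$ is $H$-invariant and so vanishes on $V$. Thus $F$ is transverse to $\nu^{-1}(c)$. Near $x$ their intersection is a submanifold of critical points, with normal space $V$ in $\nu^{-1}(c)$, and the Hessian is nondegenerate of even index on $V$.
\end{proof}

\begin{lemma}\label{lem:flow}
Let $Q$ be a connected Riemannian manifold, and $\varphi$ a bounded Morse--Bott function on $Q$ with no critical points of index $1$. Let $h:Q\to[0,\infty)$ be smooth and proper, and suppose that
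\begin{equation}\label{eq:estimate}
|\langle\nabla\varphi,\nabla h\rangle|\le C|\nabla\varphi|^2 .
\end{equation}
Then:
\begin{enumerate}[(a)]
\item every trajectory of $-\nabla\varphi$ exists for all positive times and converges to a critical point, and $h$ varies along it by at most $C(\sup\varphi-\inf\varphi)$;
\item $\varphi$ attains its minimum, and every local minimum is global;
\item the set $G$ of points whose trajectory converges to a minimum meets each connected open subset of $Q$ in a dense path-connected subset.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:estimate}, $|\dot h|\le-C\dot\varphi$ along a trajectory. This gives the bound in (a) and confines the trajectory to a compact set. Near a critical point $p$, a Morse--Bott function satisfies the \L ojasiewicz inequality $|\varphi-\varphi(p)|\le C_p|\nabla\varphi|^2$. Therefore the trajectory has finite length and converges. By the same inequality, if $p$ has index $0$, then all trajectories starting close enough to $p$ converge to critical points of index $0$ with value $\varphi(p)$.

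By the center-stable manifold theorem \cite[Theorem III.7]{shub}, a critical point of index $i$ has a neighborhood in which the points whose forward trajectory never leaves that neighborhood lie on a $C^1$ submanifold of codimension $i$. Countably many such neighborhoods cover the critical points of positive index. Hence the set $\Sigma$ of points that flow to a critical point of positive index lies in a countable union of $C^1$ submanifolds of codimension at least $2$. By general position, $Q\setminus\Sigma$ meets each connected open set in a dense path-connected subset.

The limit of $\varphi$ along the trajectory is a locally constant function on $Q\setminus\Sigma$, so it is a constant $\varphi_0$. By density, $\varphi\ge\varphi_0$ everywhere. Local minima lie outside $\Sigma$, so they have value $\varphi_0$. This proves (b), and (c) follows because $G=Q\setminus\Sigma$.
\end{proof}

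\section{Convexity in the presence of a barrier}\label{sec:barrier}

In this section $N$ is a connected Poisson manifold with a Hamiltonian $K$-action and a barrier $h$. We pass to a cross-section and cut it by polytopes, as in \cite{lerman,lmtw}, while keeping track of $h$.

\subsection{Passing to the torus}
For $\lambda\in\Omega$, let $\mathcal O_\lambda\simeq K/T$ be its coadjoint orbit, and let $\mu_\lambda(x,\eta)=\mu(x)+\eta$ be the moment map of $N\times\mathcal O_\lambda$. Let $Y_\lambda=\mu_\lambda^{-1}(\Omega)$ be the cross-section and $p:Y_\lambda\to N$ the projection. We write $h$ also for $h\circ p$. Then $Y_\lambda$ is a generically symplectic Hamiltonian $T$-manifold, the map $(\mu_\lambda,h):Y_\lambda\to\Omega\times\RR$ is proper, and
\begin{equation}\label{eq:shift}
|\mu_\lambda(y)-\Psi(p(y))|\le|\lambda|\qquad\text{for all }y\in Y_\lambda .
\end{equation}
In case (S), $Y_\lambda$ is symplectic and the Hamiltonian vector field of $h$ on it is the restriction of $(X_h,0)$. Fixing an equivariant embedding of $K/T$ in a representation, we see that this vector field is tame, with a representation and a Lipschitz map that do not depend on $\lambda$.

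\begin{lemma}\label{lem:generic}
For almost every $\lambda\in\Omega$ the following holds. If $U\subseteq N$ is open, connected and $K$-invariant, then $p^{-1}(U)$ is connected and $K\cdot p(p^{-1}(U))$ is dense in $U$.
\end{lemma}

\begin{proof}
The complement of $K\Omega$ in $\kk^*$ is a finite union of submanifolds of codimension at least $3$. The map $N\times K/T\times\Omega\to\kk^*$ given by $(x,kT,\lambda)\mapsto\mu(x)+k\lambda$ is a submersion. So for almost every $\lambda$, the map $\mu_\lambda$ is transverse to these submanifolds. Then $K\times_Tp^{-1}(U)$ is connected and dense in $U\times\mathcal O_\lambda$. As $T$ is connected, so is $p^{-1}(U)$.
\end{proof}

We call such a $\lambda$ \textbf{generic}.

\subsection{Cutting by polytopes}
Fix a generic $\lambda$ and write $Y=Y_\lambda$. Fix also a list $A_1,\dots,A_s\in\ttt$ that contains the negatives of the simple coroots, an orthonormal basis of $\ttt$, and the negative of that basis. The $A_j$ need not be rational. Call $c\in\RR^s$ \textbf{admissible} if its entries at the coroot positions are at most $0$. Then
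\[
P(c)=\{\xi\in\ttt^*:\langle A_j,\xi\rangle<c_j\text{ for all }j\}
\]
is a bounded open subset of $\Omega$.

The torus $T\times\TT^s$ acts on $Y\times\CC^s$ with moment map $(\mu_\lambda,|w_1|^2,\dots,|w_s|^2)$. Let $a_j=(A_j,e_j)$, and let $\nu$ be the corresponding map to $\RR^s$, that is,
\[
\nu_j(y,w)=\mu_\lambda^{A_j}(y)+|w_j|^2 .
\]
A \textbf{cut space over $P(c)$} is a connected component $Q$ of $\nu^{-1}(\tilde c)$, where $\tilde c$ is a regular value of $\nu$ with $\tilde c_j<c_j$ for all $j$. Its image under $\mu_\lambda$ lies in a compact subset of $P(c)$, so $h$ is proper on $Q$. Every path in $\mu_\lambda^{-1}(P(c))$ lifts to a cut space over $P(c)$: choose $\tilde c$ close to $c$ by Sard's theorem, and put $w_j=(\tilde c_j-\mu_\lambda^{A_j})^{1/2}$.

\begin{proposition}\label{prop:cut}
Let $A\in\ttt$. Every cut space $Q$ has a Riemannian metric for which $\varphi=\mu_\lambda^A$ and $h$ satisfy the hypotheses of Lemma~\ref{lem:flow}. The constant in \eqref{eq:estimate} can be chosen independent of $\lambda$, $c$ and $Q$.
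\end{proposition}

\begin{proof}
By Lemma~\ref{lem:bott}, only \eqref{eq:estimate} remains to be checked. In case (G), or if $A=0$, any metric will do. So assume (S) and $A\neq0$.

Embed $Y\times\CC^s$ in $E\oplus\CC^s$, where $E$ is the representation that witnesses the tameness of $X_h$ on $Y$, and let $g$ be the induced metric. Since $Y\times\CC^s$ is symplectic, the formula
\begin{equation}\label{eq:metric}
\langle du,dv\rangle=g(X_u,X_v)
\end{equation}
defines a second Riemannian metric on it. We give $Q$ the restriction of this second metric.

Let $a=(A,0)$, let $\sss_0$ be the span of the $a_j$, and let $\sss=\sss_0\oplus\RR a$. Given $x\in Q$, choose $a'\in a+\sss_0$ such that $a'^\#$ is $g$-orthogonal to $\sss_0\cdot x$ at $x$. By \eqref{eq:metric}, the gradient of the $a'$-component of the moment map is tangent to $Q$ at $x$. It therefore equals the gradient of $\varphi|_Q$, and at $x$ we have
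\[
|\nabla\varphi|^2=g(a'^\#,a'^\#),\qquad\langle\nabla\varphi,\nabla h\rangle=g(a'^\#,X_h).
\]
By Lemma~\ref{lem:projection}, the $g$-orthogonal projection of $X_h(x)$ to $\sss\cdot x$ is $(b+ta)^\#$, with $b\in\sss_0$ and $|t|$ bounded by a constant that does not depend on $x$, $\lambda$ or $Q$. Hence
\[
g(a'^\#,X_h)=g(a'^\#,b^\#+ta^\#)=t\,g(a'^\#,a'^\#).\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:push}
There is a constant $C$, independent of $\lambda$, with the following property. Let $c'\le c$ be admissible, and put $P=P(c)$, $P'=P(c')$ and $D=\operatorname{diam}P$. Then:
\begin{enumerate}[(a)]
\item if two points of $\mu_\lambda^{-1}(P')$ are joined by a path in $\mu_\lambda^{-1}(P)\cap\{h\le R\}$, they are joined by a path in $\mu_\lambda^{-1}(P')\cap\{h\le R+CD\}$;
\item $\mu_\lambda^{-1}(P)$ is path-connected or empty;
\item if $\mu_\lambda^{-1}(P')$ is nonempty, then for each $y\in\mu_\lambda^{-1}(P)$ there is $y'\in\mu_\lambda^{-1}(P')$ with $|h(y')-h(y)|\le CD$.
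\end{enumerate}
\end{proposition}

\begin{proof}
In (a) and (c) we may change one entry at a time, at the cost of multiplying $C$ by $s$. So suppose that $c'$ differs from $c$ only in the $i$-th entry, and put $\varphi=\mu_\lambda^{A_i}$. If $Q$ is a cut space over $P$, then $Q\cap\{\varphi<c'_i\}$ projects into $\mu_\lambda^{-1}(P')$. By Proposition~\ref{prop:cut} and Lemma~\ref{lem:flow}(a), $h$ varies by at most $C_0D$ along trajectories in $Q$, for a uniform constant $C_0$.

(a) Lift the path to a cut space $Q$. Its endpoints show that $\min_Q\varphi<c'_i$. The lift lies in a component $W$ of $Q\cap\{h<R+D\}$. By Lemma~\ref{lem:flow}(c), we can move each endpoint, within $W\cap\{\varphi<c'_i\}$, to a point of $G$, and join these two points by a path $\gamma$ in $G\cap W$. Every point of $\gamma$ eventually enters $\{\varphi<c'_i\}$ and stays there. By compactness, the flow carries all of $\gamma$ into this set in finite time. Concatenate the resulting path with the trajectories of the endpoints of $\gamma$ and with the two initial moves, and project to $Y$. Along this path $h\le R+(1+C_0)D$.

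(b) Since $Y$ is connected, two points of $\mu_\lambda^{-1}(P)$ are joined by a path in $Y$. The path lies over $P(c^+)$ for some admissible $c^+\ge c$, and (a) applies.

(c) By (b), some cut space $Q$ over $P$ contains a lift of $y$ and a point where $\varphi<c'_i$. Choose a point of $G$ near the lift of $y$, at which $h$ differs from $h(y)$ by less than $D$. Follow its trajectory until $\varphi<c_i'$, and project to $Y$.
\end{proof}

\subsection{The criterion}

\begin{theorem}\label{thm:barrier}
Let $N$ be a connected Poisson manifold with a Hamiltonian $K$-action and a barrier $h$. Then $N$ is convex and $\Delta(N)$ is closed. Moreover, there is a constant $C$ such that for all $x\in N$ and $\xi\in\Delta(N)$ there is a point $x'\in\Psi^{-1}(\xi)$ with
\[
|h(x')-h(x)|\le C\,|\Psi(x)-\xi| .
\]
\end{theorem}

\begin{proof}
Let $S$ be a segment and let $x_0,x_1\in\Psi^{-1}(S)$. Describe $S$ by finitely many inequalities $\langle B_k,\cdot\rangle\le b_k$ with $|B_k|=1$, and include the $B_k$ in the list $A_1,\dots,A_s$. Choose a connected, invariant, relatively compact open set $U$ containing $x_0$ and $x_1$, and a bound $R$ for $h$ and $|\mu|$ on $U$. Fix a distance function on $N$.

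Given $0<\varepsilon<1$, choose a generic $\lambda$ with $|\lambda|<\varepsilon$. By Lemma~\ref{lem:generic}, there are points $y_0,y_1\in p^{-1}(U)$ such that $K\cdot p(y_i)$ passes within $\varepsilon$ of $x_i$ and $|\Psi(p(y_i))-\Psi(x_i)|<\varepsilon$, and they are joined by a path in $p^{-1}(U)$. By \eqref{eq:shift}, this path lies over a polytope $P(c)$ that can be chosen independent of $\varepsilon$, and its endpoints satisfy $\langle B_k,\mu_\lambda\rangle<b_k+2\varepsilon$. By Proposition~\ref{prop:push}(a), $y_0$ and $y_1$ are joined by a path over $P(c)$ along which these inequalities hold and $h\le R'$, with $R'$ independent of $\varepsilon$.

Let $\Gamma_\varepsilon$ be the $K$-saturation of the projection of this path to $N$. It is compact and connected, it passes within $\varepsilon$ of $x_0$ and $x_1$, and $\langle B_k,\Psi\rangle\le b_k+3\varepsilon$ on it. Since $(\mu,h)$ is proper, all the $\Gamma_\varepsilon$ lie in one compact set. Along some sequence $\varepsilon\to0$ they converge in the Hausdorff metric to a connected subset of $\Psi^{-1}(S)$ that contains $x_0$ and $x_1$. So $N$ is convex.

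For the remaining statements, use the list consisting only of the negative simple coroots and the two bases. Let $x\in N$, let $\xi$ be in the \emph{closure} of $\Delta(N)$, and put $r=|\Psi(x)-\xi|$. We may assume that $r>0$. For $0<\varepsilon<r$, choose a generic $\lambda$ with $|\lambda|<\varepsilon$. Let $P$ and $P'$ be the intersections of $\Omega$ with the open cubes centered at $\xi$ of half-side $3r$ and $2\varepsilon$. By Lemma~\ref{lem:generic} and \eqref{eq:shift}, $\mu_\lambda^{-1}(P')$ is nonempty, and there is $y\in\mu_\lambda^{-1}(P)$ with $|h(y)-h(x)|<\varepsilon$. Proposition~\ref{prop:push}(c) gives a point $y'$ over $P'$ with
\[
|h(y')-h(x)|\le Cr+\varepsilon ,
\]
where $C$ does not depend on $x$, $\xi$ or $\varepsilon$. As $\varepsilon\to0$, the points $p(y')$ stay in a compact set and $\Psi(p(y'))\to\xi$. Any limit point $x'$ has the required properties. In particular $\xi\in\Delta(N)$.
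\end{proof}

\section{The case of open leaves}\label{sec:open}

Let $(M,\Pi)$ be a compact Poisson manifold on which $K$ acts by Poisson diffeomorphisms, and fix an invariant Riemannian metric. We treat open leaves together with a larger class. A \textbf{transverse density} along a leaf $L$ is a smooth positive density $\sigma$ on the normal bundle $TM|_L/TL$. It is \textbf{invariant} if it is preserved by the flows of all Hamiltonian vector fields of $M$.

\begin{definition}
A leaf $L$ of dimension $2m$ is \textbf{noncritical} if it is a closed embedded submanifold of the open set $\{\Pi^m\neq0\}$ and carries an invariant transverse density $\sigma$ with $\inf_L|\sigma|>0$.
\end{definition}

The condition does not depend on the metric. Every open leaf is noncritical, with $\sigma=1$, and is $K$-invariant because $K$ is connected. For a noncritical leaf we put
\[
\rho=|\Pi^m|/|\sigma|:L\to(0,\infty).
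\]
On an open leaf this is the absolute value of the Pfaffian of $\Pi$, up to a constant factor.

\begin{proposition}\label{prop:modular}
Let $L$ be a $K$-invariant noncritical leaf. For a suitable constant $h_0$, the function $h=h_0-\log\rho$ is nonnegative, proper and $K$-invariant on $L$, and $X_h=\vmod|_L$. In particular $X_h$ is tame.
\end{proposition}

\begin{proof}
Hamiltonian flows act transitively on $L$, so $\sigma$ is unique up to a positive factor. Hence $K$ rescales $\sigma$ by a homomorphism $K\to\RR_{>0}$, which is trivial because $K$ is compact. So $\rho$ is invariant.

Let $\delta=\inf|\sigma|$. Then $\rho\le|\Pi^m|/\delta$, so $\rho$ is bounded above. For $\varepsilon>0$, the set $\{\rho\ge\varepsilon\}$ is closed in $L\cap\{|\Pi^m|\ge\delta\varepsilon\}$, which is compact. So $h$ is proper, and it is nonnegative for large $h_0$.

Let $\omega$ be the symplectic form of $L$. Along $L$, the Riemannian density of $M$ is a constant multiple of $\rho\,|\omega^m|\otimes\sigma$. For $u\in C^\infty(M)$, the flow of $X_u$ preserves $L$, $\omega$ and $\sigma$. Therefore, on $L$,
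\[
\vmod(u)=\operatorname{div}X_u=X_u(\log\rho)=-X_u(h)=X_h(u).
\]
Thus $X_h$ is the restriction of a smooth invariant vector field on $M$, and Remark~\ref{rmk:tame} applies.
\end{proof}

\begin{theorem}\label{thm:main}
Let a compact connected Lie group $K$ act by Poisson diffeomorphisms on a compact Poisson manifold $M$. Let $L$ be an open leaf, or more generally a $K$-invariant noncritical leaf, and let $\mu:L\to\kk^*$ be an equivariant moment map for the action on $L$. Then:
\begin{enumerate}[(a)]
\item $\Delta(L)=\mu(L)\cap\ttt^*_+$ is a closed convex polyhedron, defined by finitely many inequalities $\langle B,\cdot\rangle\ge b$ with $B\in\ttt$ rational and $b\in\RR$;
\item the fibers of $\mu$ are connected, and $\Psi:L\to\Delta(L)$ is open;
\item there is a constant $C$ such that for all $x\in L$ and $\xi\in\Delta(L)$ some point $x'\in\Psi^{-1}(\xi)$ satisfies
$|\log\rho(x')-\log\rho(x)|\le C|\Psi(x)-\xi|$.
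\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:modular}, $L$ has a barrier. Theorems~\ref{thm:barrier} and~\ref{thm:knop} give (b) and (c). They also show that $\Delta(L)$ is closed and convex, with tangent cone $C_x$ at $\Psi(x)$. A closed convex set is the intersection of its tangent cones.

We claim that there are only finitely many cones $C_x-\Psi(x)$. We may suppose that $\mu(x)=\xi\in\ttt^*_+$, and there are finitely many possible groups $K_\xi$. Each of them acts on the compact manifold $M$. By the slice theorem, the pairs formed by the stabilizer of a point of $M$ and its representation on the tangent space fall into finitely many $K_\xi$-conjugacy classes. We have $K_x\subseteq K_\xi$, and the symplectic slice at $x$ is a subquotient of $T_xM$. A real representation of a compact group has finitely many subquotients up to isomorphism. Each of these has finitely many invariant symplectic forms up to isomorphism, since symplectic representations are classified by their compatible complex structures. The claim now follows from the remark after Theorem~\ref{thm:knop}.

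So there is a finite set of rational vectors $B$ such that every $C_x$ is defined by some of the inequalities $\langle B,\cdot\rangle\ge\langle B,\Psi(x)\rangle$. Grouping these inequalities according to $B$ proves (a).
\end{proof}

If $K$ is semisimple, an equivariant moment map always exists, so the theorem applies to every open leaf of every Poisson action of $K$ on a compact manifold.

Leaves of positive codimension are typically noncritical when there are enough Casimirs. Part (b) below extends known convexity results for projections of coadjoint orbits, which assume properness (see \cite{dhv,hnp,weinstein2}).

\begin{corollary}\label{cor:generic}
Conclusions (a) and (b) of Theorem~\ref{thm:main} hold in the following cases.
\begin{enumerate}[(a)]
\item $M$ is compact with a Hamiltonian $K$-action. There are smooth Casimirs $F_1,\dots,F_e$ on $M$ such that, almost everywhere, their differentials are independent and $\Pi$ has corank $e$. The leaf $L$ is the leaf through almost any point.
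\item $G$ is a real linear algebraic group containing $K$, the leaf $L$ is the orbit of almost any point of $\gggg^*$ under the identity component $G^0$, and $\mu$ is the projection $L\to\kk^*$.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) Let $F=(F_1,\dots,F_e)$. By Sard's theorem, and because submersions pull null sets back to null sets, almost every point has corank $e$ and lies in a regular fiber of $F$. Its leaf is then an open leaf of that fiber, which is a compact Poisson submanifold. We can take $\sigma=|dF_1\wedge\dots\wedge dF_e|$.

(b) Compactify $\gggg^*$ to the projective space $M=\mathbb P(\gggg^*\oplus\RR)$. The linear Poisson structure is a sum of wedge products of a linear and a constant vector field. These vector fields extend to $M$ and are tangent to the hyperplane at infinity. So $M$ is a compact Poisson $K$-manifold, and the coadjoint orbits of $G^0$ are leaves of $M$.

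Let $L$ be an orbit of the maximal dimension $2m$, and put $e=\dim G-2m$. The orbit is an embedded semialgebraic submanifold. The set $\overline L\setminus L$ is a union of leaves and is semialgebraic of dimension less than $2m$, so $\Pi^m$ vanishes on it. Thus $L$ is closed in $\{\Pi^m\ne0\}$. If $e=0$ we are done.

By Rosenlicht's theorem \cite{rosenlicht}, there are $e$ algebraically independent real rational $G^0$-invariants on $\gggg^*$. They define a submersion $F:U\to\RR^e$ on a dense, open, invariant semialgebraic set $U$ consisting of orbits of dimension $2m$. So $\sigma=|dF_1\wedge\dots\wedge dF_e|$ is an invariant transverse density on each orbit in $U$. It remains to see that $|\sigma|$ is bounded away from zero on almost every fiber of $F$.

This is a semialgebraic Sard theorem in the spirit of \cite{kos}. Give $M$ the metric induced by an algebraic embedding in a Euclidean space, and put $U_\varepsilon=\{x\in U:|\sigma|<\varepsilon\}$. By semialgebraic choice, there is a semialgebraic family of sets $\Sigma_\varepsilon\subseteq U_\varepsilon$ that $F$ maps bijectively onto $F(U_\varepsilon)$. They have dimension at most $e$ and lie in a compact set, so their $e$-dimensional volumes are uniformly bounded by the Cauchy--Crofton formula. By the area formula, $F(U_\varepsilon)$ has measure $O(\varepsilon)$. Hence $\bigcap_\varepsilon F(U_\varepsilon)$ is a null set, and so is its preimage in $U$.
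\end{proof}

\section{The case of smooth moment maps}\label{sec:smooth}

For a torus action on a $b$-symplectic manifold, the moment map is smooth across the exceptional hypersurface exactly when all modular weights vanish. In that case the manifold and the hypersurface have the same moment image \cite[\S4]{bconvex}. This rigidity holds for every kind of degeneracy.

\begin{theorem}\label{thm:smooth}
Let $M$ be a compact, connected, generically symplectic Poisson manifold with a Hamiltonian $K$-action. Then $\Delta(M)$ is a convex polytope and the fibers of $\mu:M\to\kk^*$ are connected. Moreover, every open leaf $L\neq M$ satisfies
\[
\Delta(M)=\Delta(L)=\Psi(\overline L\setminus L).
\]
\end{theorem}

\begin{proof}
The zero function is a barrier on $M$, so $M$ is convex by Theorem~\ref{thm:barrier}. Let $L$ be an open leaf. By Theorem~\ref{thm:main}, $\Delta(L)$ is a convex polytope. Suppose that $\xi\in\Delta(M)\setminus\Delta(L)$. Choose a unit vector $A\in\ttt$ and $\delta>0$ such that $\langle A,\cdot\rangle\ge\langle A,\xi\rangle+4\delta$ on $\Delta(L)$.

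Let $\lambda$ be generic for both $M$ and $L$, with $|\lambda|<\delta$. Let $Y_\lambda$ be the cross-section of $M\times\mathcal O_\lambda$, and put $\varphi=\mu_\lambda^A$. The open subset $p^{-1}(L)$ is the cross-section of $L\times\mathcal O_\lambda$. By \eqref{eq:shift} and Lemma~\ref{lem:generic}, we have $\varphi\ge\langle A,\xi\rangle+3\delta$ on $p^{-1}(L)$, while $\varphi(y)<\langle A,\xi\rangle+2\delta$ for some $y\in Y_\lambda$.

Join $y$ to a point of $p^{-1}(L)$ by a path, and lift the path to a cut space $Q$ of $Y_\lambda$. Let $Q_1$ be a component of the part of $Q$ that lies over $L$. It is open in $Q$, and it is a cut space of $p^{-1}(L)$. By Proposition~\ref{prop:cut} and Lemma~\ref{lem:flow}(b), applied to $L$ with the barrier of Proposition~\ref{prop:modular}, $\varphi$ attains a minimum on $Q_1$. This is a local minimum on $Q$. By the same results applied to $M$ with the barrier $0$, it is a global minimum on $Q$. But its value exceeds $\varphi(y)$, a contradiction. So $\Delta(M)=\Delta(L)$.

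If $L\neq M$, there is a sequence $x_k\in L$ with $\rho(x_k)\to0$. Let $\xi\in\Delta(L)$. Since $\Psi$ is bounded, Theorem~\ref{thm:main}(c) gives points $x_k'\in L\cap\Psi^{-1}(\xi)$ with $\rho(x_k')\to0$. They accumulate at a point of $\overline L\setminus L$, which $\Psi$ maps to $\xi$.
\end{proof}

\section{Why compact and noncompact fibers cannot coexist}\label{sec:dichotomy}

On a connected $b$-symplectic manifold the modular weights are either all zero or all nonzero \cite[\S5]{bconvex}. As stated, this fails once the exceptional hypersurface has crossings \cite[\S6.1]{bconvex}. The following form of it holds in general.

\begin{theorem}\label{thm:dichotomy}
In the situation of Theorem~\ref{thm:main}, either $\mu:L\to\kk^*$ is proper, or none of its nonempty fibers is compact.
\end{theorem}

\begin{proof}
Suppose that some nonempty fiber is compact, and let $\Psi^{-1}(\xi)$ be its $K$-saturation. Then $\log\rho$ is bounded on $\Psi^{-1}(\xi)$. By Theorem~\ref{thm:main}(c), it is bounded on every subset of $L$ on which $\mu$ is bounded. Since $\log\rho$ is proper, so is $\mu$.
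\end{proof}

Now let $M$ be a compact $c$-symplectic manifold, that is, a log symplectic manifold whose degeneracy locus $Z$ has normal crossings. Let a torus act on it with a logarithmic moment map. This means that near each $x\in M$ there are coordinates in which $Z=\{x_1\cdots x_k=0\}$ and
\begin{equation}\label{eq:log}
\mu=v_1\log|x_1|+\dots+v_k\log|x_k|+\text{a smooth map}.
\end{equation}
The vectors $v_i\in\ttt^*$ are the \textbf{modular weights} at $x$. Let $R_x$ be the convex cone generated by $-v_1,\dots,-v_k$.

\begin{corollary}
\begin{enumerate}[(a)]
\item For every open leaf $L$, the recession cone of the polyhedron $\mu(L)$ is $\bigcup_{x\in\overline L}R_x$. In particular, this union is a convex rational polyhedral cone.
\item If $M$ is connected and $Z$ has no crossings, the modular weights are all zero or all nonzero, whether or not $Z$ has compact leaves.
\end{enumerate}
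\end{corollary}

\begin{proof}
(a) Cover $\overline L$ by finitely many charts as in \eqref{eq:log}, centered at points of $\overline L$. We see that $\mu(L)$ lies within bounded distance of a finite union of cones $R_x$, so its recession cone lies in that union. Conversely, near a point $x\in\overline L$ the leaf contains an open orthant. Given $a_i\ge0$, follow a curve in this orthant with $|x_i|=\varepsilon e^{-ta_i}$. Along it, $\mu=-t\sum a_iv_i+O(1)$. Since $\mu(L)$ is closed and convex, $-\sum a_iv_i$ belongs to its recession cone.

(b) Otherwise some open leaf $L$ is adjacent to components of $Z$ of both kinds. Near those of weight zero $\mu$ is bounded, so $\mu|_L$ is not proper. Near the others $|\mu|$ tends to infinity, so $\mu(L)$ is unbounded and the fibers over its distant points are compact. This contradicts Theorem~\ref{thm:dichotomy}.
\end{proof}

\section{Final remarks}\label{sec:final}

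\subsection{Reduced spaces over a chamber}
The dependence of the reduced spaces on the chamber is raised in \cite[\S6.3]{bconvex}. Although $\mu$ need not be proper, they do not change within a chamber.

\begin{proposition}
In the situation of Theorem~\ref{thm:main} with $K=T$, let $V\subseteq\Delta(L)$ be a convex open subset of $\ttt^*$ consisting of regular values. Then $\mu:\mu^{-1}(V)\to V$ is a $T$-equivariantly trivial fiber bundle.
\end{proposition}

\begin{proof}
Define $g$ and the metric \eqref{eq:metric} on $L$ as in Proposition~\ref{prop:cut}. The orthogonal complements of the fibers form an invariant connection. The horizontal lift of $\eta\in\ttt^*$ at $x$ is $\nabla\mu^A$, where $A$ is determined by $g(A^\#,B^\#)=\langle B,\eta\rangle$ at $x$ for all $B\in\ttt$. By Lemma~\ref{lem:projection}, the derivative of $h$ along this lift is $g(A^\#,X_h)=\langle B,\eta\rangle$ for some $B$ with $|B|\le C$. Since $h$ is proper, every segment in $V$ has a horizontal lift from every point over its initial point. Radial lifts trivialize the bundle.
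\end{proof}

Consequently the reduced spaces over $V$ are diffeomorphic, and the argument of \cite{dh} shows that the class of the reduced form is an affine function on $V$.

\subsection{Other noncompact Hamiltonian manifolds}
Theorem~\ref{thm:barrier} does not require an ambient Poisson manifold. Suppose, for example, that a connected Hamiltonian $K$-manifold is, outside a compact set, the positive end of the symplectization of a compact contact manifold with an invariant contact form. Let $h\geq0$ be an invariant function that equals the radial coordinate near infinity. There $X_h$ is the Reeb vector field up to sign, so it extends smoothly to the radial compactification and is tame. Such a manifold is therefore convex, whether or not its moment map is proper.

\subsection{Critical leaves}
Theorem~\ref{thm:main} does not hold verbatim for all leaves. A half of the nilpotent cone in $\mathfrak{sl}_2(\RR)^*\subset\RR\mathbb P^3$ is a leaf on which the rotation action has moment image $(0,\infty)$, which is not closed. Its invariant transverse density is the differential of the Casimir, and this tends to zero at the vertex. In this example the image is still convex and the fibers are still connected. We do not know whether these two properties hold for every leaf of every compact Poisson manifold.

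\end{document}
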